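\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\tr}{tr}
\newenvironment{pf}[1][Proof]{\noindent{\sc #1. }}{\hfill$\Box$\par\medskip}
\newenvironment{rmk}{\noindent{\bf Remark. }}{\par\medskip}

\title{Pragmatic coding over classical-quantum channels:\\
Error prefactors and third-order rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transmission of classical messages over a memoryless channel with
finitely many inputs and finite-dimensional quantum outputs is studied.
For channels with full-rank outputs, the minimal error probability at
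blocklength $n$ is shown to be of exact order
$n^{-(1+|E'(R)|)/2}e^{-nE(R)}$, at all but finitely many rates $R$
between the critical rate and capacity; here $E$ is the reliability
function. At a fixed error probability, the third-order term in the
logarithm of the maximal code size is shown to be $\frac12\log n+O(1)$.
For pure-state channels, the prefactor is $n^{-1/2}$ instead and, if the
dispersion is positive, the third-order term is bounded. Both cases follow
from bounds for general channels, governed by a quantum version of the
notion of a singular channel. The converses hold for all codes, and no
symmetry or commutativity is assumed. The achievability proofs rest on a
quantum random-coding union bound, and on an estimate of the weight that
a product state places near a spectral threshold of another product state.
\end{abstract}

\section{Introduction}

\subsection{Classical-quantum channel coding}

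A {\em classical-quantum channel} is a family $W=\{W_x\;;\;x\in\cX\}$ of
states (density matrices) on $\cH=\mathbb{C}^d$, indexed by a finite
alphabet $\cX$. By shrinking $\cH$ we may assume that $\sum_xW_x$ is
invertible. An input string $x^n$ produces the output state
$W_{x^n}=W_{x_1}\otimes\cdots\otimes W_{x_n}$.

A code of size $M$ consists of codewords $x^n(1),\ldots,x^n(M)$ and of
operators $T_1,\ldots,T_M\geq0$ that sum to the identity $I$.
Its error probability is $\frac1M\sum_m\tr[W_{x^n(m)}(I-T_m)]$.
We write $\epsilon_n^*(M)$ for the smallest error probability of such a code, and
$$M_n^*(\epsilon):=\max\{M:\epsilon_n^*(M)\leq\epsilon\}.$$
Our aim is to determine these two quantities up to constant factors.
All logarithms are natural.

\subsection{Background}

Let $D(\rho\|\sigma)=\tr[\rho(\log\rho-\log\sigma)]$ and
$V(\rho\|\sigma)=\tr[\rho(\log\rho-\log\sigma)^2]-D(\rho\|\sigma)^2$.
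For a probability mass function (p.m.f.) $P$ on $\cX$, let $W_P=\sum_xP(x)W_x$.
The capacity of $W$ is $C=\max_P\sum_xP(x)D(W_x\|W_P)$. All p.m.f.s in the set
$\Pi$ of maximisers have the same output $W_P=\sigma^*$. Moreover,
$D(W_x\|\sigma^*)\leq C$ for all $x$, with equality on the support of
every $P\in\Pi$; in particular, $\sigma^*$ is invertible.
Let $V_{\min}$ and $V_{\max}$ be the extreme values of
$\sum_xP(x)V(W_x\|\sigma^*)$ over $\Pi$, and let $V_\epsilon$ equal
$V_{\min}$ for $\epsilon<1/2$ and $V_{\max}$ otherwise.
With $\Phi$ the standard normal distribution function, write
\begin{equation}
\log M_n^*(\epsilon)=nC+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)+r_n .
\label{eq:second}
\end{equation}
Tomamichel and Tan~\cite{TT15} proved that the first two terms here are the
correct ones. The best general lower bound on the remainder that we are aware of
is Cheng's~\cite{Cheng23}, $r_n\geq-\frac12\log n-O(1)$.

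At a fixed rate $R<C$ the error probability decays exponentially. For $s\geq0$, let
$$E_0(s,P)=-\log\tr\Big[\Big(\sum_xP(x)W_x^{1/(1+s)}\Big)^{1+s}\Big],
\qquad E_0(s)=\max_PE_0(s,P),$$
and $E(R)=\sup_{s\geq0}[E_0(s)-sR]$.
Above the critical rate, that is, where the slope of $E$ exceeds $-1$,
the optimal exponent is $E(R)$. The converse is due to Dalai~\cite{Dalai}.
Achievability is due to Burnashev and Holevo~\cite{BH} for pure states, and
to Renes~\cite{Renes} and Li and Yang~\cite{LY} in general.
Cheng and Liu~\cite{CL25} then proved the Burnashev--Holevo conjecture:
\begin{equation}
\epsilon_n^*(M)\leq1.102\,M^se^{-nE_0(s,P)},\qquad 0\leq s\leq1.
\label{eq:CL}
\end{equation}
In the other direction, Cheng, Hsieh and Tomamichel~\cite{CHT} obtained a lower
bound with prefactor $n^{-(1+|E'(R)|)/2}$ for symmetric channels, and a
slightly weaker one for constant-composition codes. This leaves a polynomial
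gap even for symmetric channels.

\subsection{Coding at pragmatic rates: Small error probability}
\label{s:Ismall}

Call a set of inputs {\em singular} if, for any $x,x'$ in the set, eigenvectors
of $W_x$ and $W_{x'}$ that belong to different nonzero eigenvalues are orthogonal.
Equivalently, $W_x^2W_{x'}=W_xW_{x'}^2$ for all such $x,x'$. We call $P$ singular
if its support is, and $W$ singular if $\cX$ is. For commuting states this is
the notion of Altu\u{g} and Wagner~\cite{AW14}. Let
$$\kappa(P)=\begin{cases}0,&\mbox{if $P$ is singular},\\
1/2,&\mbox{otherwise},\end{cases}$$
and define $\kappa(W)$ likewise. Our achievability bounds involve $\kappa(P)$
for an optimal input $P$, and our converses involve $\kappa(W)$. They match whenever
\begin{equation}
\kappa(P)=\kappa(W)=:\kappa .
\label{eq:match}
\end{equation}
This holds automatically in each of the following cases, when $C>0$:
\begin{enumerate}
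\item All $W_x$ have full rank. Then $\kappa=1/2$, since full-rank states in a
singular set are all equal.
\item $W$ is singular, for instance because all $W_x$ are pure. Then $\kappa=0$.
\item The optimal $P$ has full support, as it does for every binary-input channel.
\end{enumerate}

Our first main result follows from Theorems~\ref{thm:achE} and~\ref{thm:convE}
and Lemma~\ref{lem:regular}. Let $R$ lie between the critical rate and $C$,
outside a finite exceptional set, and let $s=-E'(R)$. If some maximiser $P$ of
$E_0(s,\cdot)$ satisfies~(\ref{eq:match}), then
\begin{equation}
\epsilon_n^*\big(\lceil e^{nR}\rceil\big)
=\Theta\big(n^{-\frac12-\kappa s}e^{-nE(R)}\big).
\label{eq:main1}
\end{equation}
The same theorems, with the monotonicity of $\epsilon_n^*(M)$ in $M$, give the
largest code size at error probability $e^{-n\delta}$, where $\delta=E(R)$:
\begin{equation}
\log M_n^*(e^{-n\delta})=nR+\Big(\frac1{2s}+\kappa\Big)\log n+O(1).
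\label{eq:pragmatic}
\end{equation}

The model for~(\ref{eq:pragmatic}) is the {\em pragmatic rate} for lossless
compression found by Theocharous, Gavalakis and Kontoyiannis~\cite{TGK}.
For $\kappa=1/2$ and $\alpha=1/(1+s)$, the coefficient
in~(\ref{eq:pragmatic}) is $1/(2(1-\alpha))$, the same expression as theirs.
Their method is to evaluate both the size of a threshold set and the
probability of its complement under one tilted law. Each gains a factor
$n^{-1/2}$ from Gaussian approximation, and the threshold is then moved by
$O(\log n)$ to balance the two. We follow this plan. To do so without a
maximum-likelihood decoder, we need a one-shot bound with two such terms
(Theorem~\ref{thm:oneshot}) and an operator form of the $n^{-1/2}$ gain
(Lemma~\ref{lem:spread}).

\subsection{Third-order rates: Fixed error probability}

Our second main result follows from Theorems~\ref{thm:achF} and~\ref{thm:convF}.
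For every channel and every $\epsilon\in(0,1)$ with $V_\epsilon>0$, the remainder
in~(\ref{eq:second}) satisfies $-O(1)\leq r_n\leq\frac12\log n+O(1)$.
If some $P\in\Pi$ attaining $V_\epsilon$ satisfies~(\ref{eq:match}), then
\begin{equation}
\log M_n^*(\epsilon)=nC+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)+\kappa\log n+O(1).
\label{eq:main2}
\end{equation}
For full-rank outputs, $V_\epsilon>0$ follows from $C>0$, by Lemma~\ref{lem:const}.

The achievability of~(\ref{eq:main2}) is harder than that of~(\ref{eq:main1}),
because the error probability must now be found to within an additive
$O(n^{-1/2})$. Truncating a state with an operator that does not commute with it
changes its spectrum, and this change must be controlled to the same accuracy.
The required estimate is Theorem~\ref{thm:layer}.
Table~\ref{tab} summarises the two principal cases.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|}
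\hline
& Achievable by \cite{CL25,Cheng23} & Exact: full rank & Exact: pure\\
\hline
Prefactor of $e^{-nE(R)}$ & $O(1)$ & $\Theta(n^{-(1+s)/2})$ & $\Theta(n^{-1/2})$\\
Remainder $r_n$ & $-\frac12\log n-O(1)$ & $\frac12\log n+O(1)$ & $O(1)$\\
\hline
\end{tabular}
\caption{Earlier achievability bounds, and the orders given by
(\ref{eq:main1}) and (\ref{eq:main2}).}
\label{tab}
\end{table}

\subsection{Prior related work}

For classical channels, the two prefactors in~(\ref{eq:main1}) go back to
Elias~\cite{Elias}. Altu\u{g} and Wagner proved their achievability for general
discrete channels~\cite{AW14} and their optimality for symmetric
ones~\cite{AW19}; see also~\cite{Nak20}. The classical $\frac12\log n$ term is due to
Polyanskiy~\cite{Pol} (achievability) and Tomamichel and Tan~\cite{TT13} (converse).
Classical singular channels are treated in~\cite{AW19}, under symmetry or for
constant-composition codes. Thus our achievability theorems are new only for
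noncommuting states. Song, Wang, Tomamichel and Fang~\cite{SWTF} recently
established the $\frac12\log n$ term for quantum depolarizing channels, where it
is achieved by a classical code in a fixed basis.

Cheng and Liu~\cite{CL26} proved a dimension-free pairwise bound for state
discrimination, and derived sharp asymptotics for a fixed number of hypotheses.
This is the closest precursor of Theorem~\ref{thm:oneshot}. Our proof is
different, and it allows the cut-off that is needed above the critical rate.
Truncation at a threshold that depends on the eigenvalue of the state
appears in Li's work~\cite{Li14} on hypothesis testing.

Our converses combine several known ideas: the Nussbaum--Szko{\l}a
bound~\cite{NS} in its harmonic-mean form~\cite{CL26}, Augustin's averaging of
R\'enyi centres over their order~\cite{Aug,Nak19}, the weighted net of output
laws in~\cite{TT13}, and the use of a non-product reference measure for
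singular channels in~\cite{AW19}.

\section{Preliminaries and auxiliary results}

For numbers or Hermitian operators, $a\lesssim b$ means $a\leq Kb$ for a constant
$K$. The implied constants, and the positive constants denoted $K$ and $c$, may
depend on $W$ and on the fixed parameters $P,s,R,\epsilon$. They never depend on
$n$, $M$, the codeword, or the variables $\gamma,t,j$ below. Braces denote
spectral projections, as in $\{\rho>t\}$; $\|\cdot\|_p$ is the Schatten norm;
and $|Q|=(Q^*Q)^{1/2}$. Standard matrix inequalities are used as found
in~\cite{Bhatia}.

\subsection{Normal approximation and information densities}

Let $S$ be a constant plus a sum of $n$ independent random variables, each at
most $L$ in absolute value. Denote its mean by $\mu$ and its variance by $v$.
For $v>0$, the Berry--Esseen theorem~\cite{Petrov} gives
\begin{equation}
\big|\PP(S\leq z)-\Phi\big((z-\mu)/\sqrt v\big)\big|\leq2L/\sqrt v,
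\qquad z\in\mathbb{R}.
\label{eq:BE}
\end{equation}
Part~(a) of the next lemma is the estimate used in~\cite{PPV,TGK}.

\begin{lemma}
\label{lem:BE}
With constants that depend only on $L$ and, in {\em (a)}, on $c>0$:
\begin{enumerate}
\item[\em(a)] $\E e^{-c|S|}\lesssim(1+v)^{-1/2}$.
\item[\em(b)] There is a $K_0$ such that $\PP(|S|\leq K_0)\gtrsim(1+v)^{-1/2}$
whenever $|\mu|\leq\sqrt{1+v}$.
\item[\em(c)] $\E\min\{1,e^{-S}\}\gtrsim n^{-1/2}\inf_{0<\theta<1}\E e^{-\theta S}$.
\end{enumerate}
\end{lemma}

\begin{pf}
By~(\ref{eq:BE}), every unit interval has probability $\lesssim(1+v)^{-1/2}$.
Summing over such intervals gives~(a).

For~(b), take $K_1\geq1$ with $2K_1\Phi'(3)\geq4L+1$. If $v\geq K_1^2$,
then~(\ref{eq:BE}) gives $\PP(|S|\leq K_1)\geq v^{-1/2}$. Otherwise
$\E S^2\leq3K_1^2$, so $\PP(|S|\leq4K_1)\geq1/2$.

For~(c), let $\theta$ minimise $\E e^{-\theta S}$ over $[0,1]$, and let $\mu'$ be
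the mean of $S$ under the law tilted by $e^{-\theta S}$. Then $\mu'=0$ if
$0<\theta<1$, $\mu'\leq0$ if $\theta=0$, and $\mu'\geq0$ if $\theta=1$. In each case
$\min\{1,e^{-S}\}\geq e^{-K_0}e^{-\theta S}$ on the event $|S-\mu'|\leq K_0$.
By~(b), this event has tilted probability $\gtrsim n^{-1/2}$.
\end{pf}

Given states $\rho=\sum_ia_i|u_i\rangle\langle u_i|$ and
$\sigma=\sum_jb_j|v_j\rangle\langle v_j|$, let $\imath(\rho\|\sigma)$ be a random
variable that equals $\log(a_i/b_j)\in(-\infty,\infty]$ with probability
$a_i|\langle u_i,v_j\rangle|^2$~\cite{NS}. When finite, it has mean
$D(\rho\|\sigma)$ and variance $V(\rho\|\sigma)$. In all cases,
\begin{equation}
\E e^{-(1-\beta)\imath(\rho\|\sigma)}=\tr[\rho^\beta\sigma^{1-\beta}],
\qquad0<\beta<1.
\label{eq:mgf}
\end{equation}
We write $S(x^n,\sigma)=\imath(W_{x^n}\|\sigma^{\otimes n})$. This is a sum of
independent variables distributed as $\imath(W_{x_i}\|\sigma)$.

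\subsection{One-shot achievability bounds}

For $y\geq0$, let $g(y)=(y-1)/(y+1)$ and $f(y)=\max\{g(y),0\}$. The function $g$
is operator monotone. Since $\int_0^\infty f(1/t)^2dt=3-4\log2$, every
operator $Y\geq0$ satisfies
\begin{equation}
\tr Y=c_0\int_0^\infty\tr[f(Y/t)^2]\,dt,\qquad c_0=(3-4\log2)^{-1}<4.5.
\label{eq:layers}
\end{equation}

\begin{lemma}[Bonferroni inequality]
\label{lem:bonf}
If $Y\geq\tau_m\geq0$ and $N_m\geq0$ for $1\leq m\leq M$, then
$$\tr[f(Y)^2]\geq\sum_m\tr[2N_mg(\tau_m)-N_m^2]-\sum_{m\neq m'}\tr[N_mN_{m'}].$$
\end{lemma}

\begin{pf}
With $N=\sum_mN_m$ we have $\tr[f(Y)^2]\geq2\tr[Nf(Y)]-\tr[N^2]$. Also,
$f(Y)\geq g(Y)\geq g(\tau_m)$ for each $m$.
\end{pf}

\begin{theorem}[Random-coding union bounds]
\label{thm:oneshot}
Let $\rho_1,\ldots,\rho_M$ be independent copies of a random state $\rho$ with
finitely many values. Let $\bar\epsilon$ be the expectation of the minimal error
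probability for discriminating among them with equal priors.
Let $\{\Gamma_t\;;\;t>0\}$ be a measurable, nonrandom family of operators.
\begin{enumerate}
\item[\em(a)] If the $\Gamma_t$ are projections and $G_t=\E\{\rho>t\}$, then
$$\bar\epsilon\leq c_0\int_0^\infty\Big(4\tr[G_t(I-\Gamma_t)]
+M\tr[(\Gamma_tG_t\Gamma_t)^2]\Big)dt.$$
\item[\em(b)] If $0\leq\Gamma_t\leq I$ and
$F_t=f(\Gamma_t^{1/2}\rho\,\Gamma_t^{1/2}/t)$, then
$$1-\bar\epsilon\geq c_0\int_0^\infty\Big(\E\tr[F_t^2]-M\tr[(\E F_t)^2]\Big)dt.$$
\end{enumerate}
\end{theorem}

\begin{rmk}
Taking $\Gamma_t=\{MG_t\leq1\}$ in~(a) gives
$\bar\epsilon\leq18\int_0^\infty\tr[G_t\min\{1,MG_t\}]\,dt$, a quantum
counterpart of the random-coding union bound of~\cite{PPV}.
\end{rmk}

\begin{pf}
By duality for state discrimination~\cite{YKL}, the optimal success probability is
$M^{-1}\tr Y$ for some $Y$ satisfying $Y\geq\rho_m$ for all $m$. We bound the
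integrand of~(\ref{eq:layers}) separately for each $t$.

For~(b), the operator $Y'=\Gamma_t^{1/2}Y\Gamma_t^{1/2}$ has the same spectrum as
$Y^{1/2}\Gamma_tY^{1/2}\leq Y$. Hence $\tr[f(Y/t)^2]\geq\tr[f(Y'/t)^2]$.
Apply Lemma~\ref{lem:bonf} to $Y'/t$, with
$\tau_m=\Gamma_t^{1/2}\rho_m\Gamma_t^{1/2}/t$ and $N_m=f(\tau_m)$. Since $fg=f^2$,
taking expectations and integrating gives the claim.

For~(a), apply the lemma to $Y/t$, with $\tau_m=\rho_m/t$ and
$N_m=\Gamma_tf(\tau_m)\Gamma_t$. Fix $m$ and $t$, and write $\Gamma=\Gamma_t$,
$\bar\Gamma=I-\Gamma$, $F=f(\tau_m)$ and $F'=F-g(\tau_m)$. Then $0\leq F,F'\leq I$
and $FF'=0$. Expanding $\Gamma=I-\bar\Gamma$ gives
$$\tr[\Gamma F\Gamma F]\geq\tr[F^2]-2\tr[F\bar\Gamma],\qquad
\tr[\Gamma F\Gamma F']=\tr[\bar\Gamma F\bar\Gamma F']\leq\tr[F\bar\Gamma].$$
Therefore,
$$\tr[2N_mg(\tau_m)-N_m^2]=\tr[\Gamma F\Gamma F]-2\tr[\Gamma F\Gamma F']
\geq\tr[F^2]-4\tr[F\bar\Gamma].$$
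Now take expectations and integrate, using $c_0\int\tr[F^2]dt=1$ and $\E F\leq G_t$.
\end{pf}

\subsection{One-shot converse bounds}

For a state $\rho$ and an operator $B\geq0$, let
$$\mathsf{e}(\rho,B)=\min_{0\leq T\leq I}\big(\tr[\rho(I-T)]+\tr[BT]\big).$$
This is increasing in $B$. Averaging over the messages of an optimal code gives
\begin{equation}
\epsilon_n^*(M)+M^{-1}\tr B\geq\min_{x^n}\mathsf{e}(W_{x^n},B).
\label{eq:meta}
\end{equation}
If $\rho$ and $B$ have eigenpairs $(a_i,u_i)$ and $(b_j,v_j)$, then~\cite{NS,CL26}
\begin{equation}
\mathsf{e}(\rho,B)\geq\sum_{i,j:\,a_i>0}\frac{a_ib_j}{a_i+b_j}|\langle u_i,v_j\rangle|^2.
\label{eq:harm}
\end{equation}
Indeed, $I-T\geq(I-T)^2$ and $T\geq T^2$, so the quantity being minimised is at least
$\sum_{i,j}(a_i|\langle u_i,(I-T)v_j\rangle|^2+b_j|\langle u_i,Tv_j\rangle|^2)$.
The Cauchy--Schwarz inequality, applied to each term, gives~(\ref{eq:harm}).

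For $a>0$, let $\cH_a$ be the span of all eigenvectors of the $W_x$ with
eigenvalue $a$. If $W$ is singular, these spaces form an orthogonal decomposition of
$\cH$. We then let $w$ be the operator that acts as $a$ on $\cH_a$. It is
invertible and commutes with every $W_x$. Finally, let
$$\psi(z)=\big(1+\max\{e^{2z},e^{z/2}\}\big)^{-1},\qquad\psi(\infty)=0.$$

\begin{lemma}[Reference operators]
\label{lem:ref}
Let $\mathcal{K}$ be a compact set of states with a common support. If $W$ is
singular, assume that each $\sigma\in\mathcal{K}$ commutes with $w$ and that the
nonzero eigenvalues of $\sigma w^{-1}$ are not all equal. Then there are
operators $B_n(\sigma,\gamma)\geq0$, continuous in
$(\sigma,\gamma)\in\mathcal{K}\times\mathbb{R}$, such that, uniformly over
$\mathcal{K}$ and for all $x^n$,
$$\tr B_n(\sigma,\gamma)\lesssim e^\gamma n^{\kappa(W)-1/2},\qquad
\mathsf{e}\big(W_{x^n},B_n(\sigma,\gamma)\big)\geq\E\psi\big(S(x^n,\sigma)-\gamma\big).$$
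\end{lemma}

\begin{pf}
If $W$ is nonsingular, take $B_n=e^\gamma\sigma^{\otimes n}$, and
use~(\ref{eq:harm}) with $(1+e^z)^{-1}\geq\psi(z)$.

If $W$ is singular, let $\varphi(y)=\min\{y^2,\sqrt y\}$ and
$B_n=w^{\otimes n}\varphi(e^\gamma(\sigma w^{-1})^{\otimes n})$. Take a product
basis $\{v_j\}$ of common eigenvectors of $\sigma^{\otimes n}$ and $w^{\otimes n}$,
with eigenvalues $b_j$ and $w_j$, and put $y_j=e^\gamma b_j/w_j$. An eigenvector
$u_i$ of $W_{x^n}$ with eigenvalue $a_i>0$ satisfies $w^{\otimes n}u_i=a_iu_i$.
So only the terms with $w_j=a_i$ contribute to~(\ref{eq:harm}), and the bound
on $\mathsf{e}$ follows. Also,
$$\tr B_n=e^\gamma\sum_{j:\,b_j>0}b_j\frac{\varphi(y_j)}{y_j}
\leq e^\gamma\sum_{j:\,b_j>0}b_je^{-|\log y_j|/2}.$$
Under the law $\{b_j\}$, $\log y_j$ is $\gamma$ plus a sum of $n$ i.i.d.\ variables.
By compactness they are uniformly bounded and their variance is bounded away
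from zero. Lemma~\ref{lem:BE}(a) gives the trace bound.
\end{pf}

\subsection{Tilted states and nonsingular inputs}
\label{s:tilted}

The following notation is used in all the achievability arguments. Fix $P$ and
$\alpha\in(0,1]$. Discard the inputs outside the support of $P$, and restrict
$\cH$ to the span of the remaining supports. Let
$$A=\sum_xP(x)W_x^\alpha>0,\qquad Z=\tr[A^{1/\alpha}],\qquad\sigma=A^{1/\alpha}/Z,$$
and $A_n=A^{\otimes n}$, $\sigma_n=\sigma^{\otimes n}$. Draw $X^n\sim P^n$, and let
$\rho=W_{X^n}$ and $S_n=S(X^n,\sigma)$. Then $\E\rho^\alpha=A_n=Z^{n\alpha}\sigma_n^\alpha$,
and $S_n$ is a sum of $n$ bounded i.i.d.\ variables.

\begin{lemma}
\label{lem:const}
If $S_1$ is constant, then $P$ is singular and $E_0(\cdot,P)$ is linear.
\end{lemma}

\begin{pf}
Suppose $S_1\equiv\lambda$. Every eigenvector of $W_x$ with eigenvalue $a>0$ is then an
eigenvector of $\sigma$ with eigenvalue $ae^{-\lambda}$, so $P$ is singular.
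Moreover, $W_x^\beta=(e^\lambda\sigma)^{\beta-\alpha}W_x^\alpha$, and so
$\sum_xP(x)W_x^\beta=e^{\lambda(\beta-\alpha)}Z^\alpha\sigma^\beta$. It follows that
$E_0(1/\beta-1,P)$ is affine in $1/\beta$. Finally, $E_0(0,P)=0$.
\end{pf}

We will twice use the following two facts. First, for $\theta_0>0$, the function
\begin{equation}
b(h)=\int_{-\theta_0}^{\theta_0}\Big(1-\frac{|\theta|}{\theta_0}\Big)
e^{-|\theta|}e^{i\theta h}d\theta
\quad\mbox{satisfies}\quad\frac1{1+h^2}\lesssim b(h)\lesssim\frac1{1+h^2},
\label{eq:kernel}
\end{equation}
because it is a multiple of the convolution of a Fej\'er kernel with a Cauchy
density. Second, if $Q_{-\theta}=Q_\theta^*$ and $z(-\theta)=\overline{z(\theta)}$, then
\begin{equation}
\int_{-\theta_0}^{\theta_0}z(\theta)Q_\theta\,d\theta
\leq\int_{-\theta_0}^{\theta_0}|z(\theta)|\,|Q_\theta|\,d\theta,
\label{eq:polar}
\end{equation}
because the polar decomposition gives $zQ+\bar zQ^*\leq|z|(|Q|+|Q^*|)$.

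\begin{lemma}[Operator anticoncentration]
\label{lem:spread}
If $P$ is nonsingular, then for each $n$ there is an operator $\Xi\geq0$ such that
$\|\sigma_n^{1/8}\,\Xi\,\sigma_n^{1/8}\|_4\lesssim n^{-1/2}$ and
$$\E\big[\rho^\alpha\{t<\rho\leq et\}\big]\leq A_n^{1/2}\,\Xi\,A_n^{1/2}
\qquad\mbox{for all }t>0.$$
\end{lemma}

\begin{pf}
For each nonzero eigenvalue $a$ of the $W_x$, let
$$\Lambda_a=A^{-1/2}\Big(\sum_xP(x)a^\alpha\{W_x=a\}\Big)A^{-1/2}.$$
These operators are positive semidefinite and sum to $I$. Hence
$C_\theta=\sum_aa^{i\theta}\Lambda_a$ is a contraction. With
$L_k=\sum_a(\log a)^k\Lambda_a$, a Taylor expansion gives
$\|\sigma^{1/4}C_\theta\sigma^{1/4}\|_2^2=1-\lambda\theta^2+O(|\theta|^3)$, where
$$\lambda=\tr[\sigma(L_2-L_1^2)]+\tfrac12\big\|\sigma^{1/2}L_1-L_1\sigma^{1/2}\big\|_2^2.$$
Note that $L_2-L_1^2=\sum_a(L_1-\log a)\Lambda_a(L_1-\log a)\geq0$.

Suppose $\lambda=0$. Then $L_1$ acts as $\log a$ on the range $A^{-1/2}\cH_a$ of
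$\Lambda_a$. Also, $L_1$ commutes with $\sigma$, hence with $A$, so it acts as $\log a$
on $\cH_a$. The spaces $\cH_a$ are then orthogonal, contrary to our assumption.
Therefore $\lambda>0$.

Writing $N=\sigma^{1/4}C_\theta^*\sigma^{1/4}$, we obtain, for some $\theta_0>0$,
$$\|\sigma^{1/8}C_\theta\sigma^{1/8}\|_4^4=\tr[C_\theta NC_\theta N]
\leq\|N\|_2^2\leq e^{-\lambda\theta^2/2},\qquad|\theta|\leq\theta_0.$$
Let $Q_\theta=(\sigma^{1/8}C_\theta\sigma^{1/8})^{\otimes n}$. The indicator of
$(0,1]$ is $\lesssim b$, and
$A_n^{-1/2}\E[\rho^{\alpha+i\theta}]A_n^{-1/2}=C_\theta^{\otimes n}$.
So~(\ref{eq:kernel}) and~(\ref{eq:polar}) give
$$\sigma_n^{1/8}A_n^{-1/2}\,\E\big[\rho^\alpha\{t<\rho\leq et\}\big]A_n^{-1/2}\sigma_n^{1/8}
\leq K\int_{-\theta_0}^{\theta_0}|Q_\theta|\,d\theta.$$
The right-hand side does not depend on $t$, and we define it to be
$\sigma_n^{1/8}\Xi\sigma_n^{1/8}$. Its $4$-norm is at most
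$K\int e^{-n\lambda\theta^2/8}d\theta\lesssim n^{-1/2}$.
\end{pf}

\section{Coding with small error probability}

\subsection{Achievability}

\begin{theorem}[Achievability]
\label{thm:achE}
Let $s\in(0,1)$, and let $P$ be such that $E_0(\cdot,P)$ is not linear. Then, for
all $n,M\geq1$,
$$\epsilon_n^*(M)\lesssim n^{-\frac12-s\kappa(P)}M^se^{-nE_0(s,P)}.$$
\end{theorem}

\begin{rmk}
The hypothesis on $P$ holds whenever $E_0(s,P)-sR=E(R)>0$. Indeed, a linear function on
$[0,\infty)$ that vanishes at $0$ cannot attain a positive maximum.
\end{rmk}

\begin{pf}
Use the notation of Section~\ref{s:tilted} with $\alpha=1/(1+s)\in(1/2,1)$, so that
$Z=e^{-E_0(s,P)}$. By~(\ref{eq:mgf}),
$\E e^{-(1-\alpha)S_1}=\tr[A\sigma^{1-\alpha}]=Z^\alpha$, and $S_1$ is not constant by
Lemma~\ref{lem:const}. Applying Lemma~\ref{lem:BE}(a) under the tilted law gives,
for each $c>0$ and all $\gamma$,
\begin{equation}
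\E\big[e^{-(1-\alpha)S_n}e^{-c|S_n-\gamma|}\big]\lesssim Z^{n\alpha}n^{-1/2}.
\label{eq:tilt}
\end{equation}

We apply Theorem~\ref{thm:oneshot}(a) with $\Gamma_t=\{e^\gamma\sigma_n\leq t\}$,
for a $\gamma$ to be chosen later. Expanding in the eigenbases of $\rho$ and
$\sigma_n$ and using~(\ref{eq:tilt}),
\begin{equation}
\int_0^\infty\tr[G_t(I-\Gamma_t)]\,dt=\E\min\{1,e^{\gamma-S_n}\}
\lesssim Z^{n\alpha}e^{(1-\alpha)\gamma}n^{-1/2}.
\label{eq:first}
\end{equation}
For the second term, we claim that
\begin{equation}
\int_0^\infty\tr[(\Gamma_tG_t\Gamma_t)^2]\,dt
\lesssim Z^{2n\alpha}e^{(1-2\alpha)\gamma}n^{-\frac12-\kappa(P)}.
\label{eq:coll}
\end{equation}

Suppose $P$ is singular. Since $G_t\leq t^{-\alpha}A_n$, the left-hand side
of~(\ref{eq:coll}) is at most
$$\int_0^\infty t^{-\alpha}\tr[\Gamma_tA_nG_t]\,dt
\leq\frac{Z^{n\alpha}}{1-\alpha}\E\big[e^{-\alpha S_n};\,S_n>\gamma\big].$$
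Then~(\ref{eq:coll}) follows from~(\ref{eq:tilt}) with $c=2\alpha-1$.

Suppose $P$ is nonsingular. Applying Lemma~\ref{lem:spread} to each shell
$\{te^j<\rho\leq te^{j+1}\}$, $j\geq0$, and summing a geometric series, gives
$G_t\lesssim t^{-\alpha}A_n^{1/2}\Xi A_n^{1/2}$. Work in an eigenbasis of $\sigma_n$,
with eigenvalues $b_j$. The left-hand side of~(\ref{eq:coll}) is then at most a
constant times
$$Z^{2n\alpha}\sum_{j,k}(b_jb_k)^\alpha|\Xi_{jk}|^2
\int_{e^\gamma\max\{b_j,b_k\}}^\infty t^{-2\alpha}dt
\lesssim Z^{2n\alpha}e^{(1-2\alpha)\gamma}\sum_{j,k}\sqrt{b_jb_k}\,|\Xi_{jk}|^2.$$
By H\"older's inequality, the last sum is
$\|\sigma_n^{1/4}\Xi\sigma_n^{1/4}\|_2^2\leq\|\sigma_n^{1/8}\Xi\sigma_n^{1/8}\|_4^2\lesssim1/n$.
This proves~(\ref{eq:coll}).

Combining~(\ref{eq:first}) and~(\ref{eq:coll}),
$$\epsilon_n^*(M)\lesssim n^{-1/2}Z^{n\alpha}e^{(1-\alpha)\gamma}
\big(1+MZ^{n\alpha}n^{-\kappa(P)}e^{-\alpha\gamma}\big).$$
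Choose $e^{\alpha\gamma}=MZ^{n\alpha}n^{-\kappa(P)}$, and recall that
$(1-\alpha)/\alpha=s$.
\end{pf}

\subsection{Converse}

Let $\beta\in(0,1)$. The function $\tr[A^{1/\beta}]$ is strictly convex, so it has a
unique minimiser $A$ in the convex hull of the $W_x^\beta$. The state
$\sigma_\beta=A^{1/\beta}/\tr[A^{1/\beta}]$ is the R\'enyi centre of order $\beta$.
The first-order condition $\tr[(W_x^\beta-A)A^{1/\beta-1}]\geq0$ reads
\begin{equation}
\log\tr[W_x^\beta\sigma_\beta^{1-\beta}]\geq-\beta E_0(1/\beta-1),\qquad x\in\cX.
\label{eq:KKT}
\end{equation}

Suppose $E$ is finite near $R$ and differentiable at $R$, with $E(R)>0$. Since
$E_0(s')-s'R\leq E(R-\eta)-s'\eta$ for small $\eta>0$, the supremum defining $E(R)$
is attained. The maximiser is necessarily $s=-E'(R)$, and it is positive.
Put $\alpha=1/(1+s)$. We call such an $R$ {\em regular} if $E$ is $C^2$ near $R$,
and $\beta\mapsto\sigma_\beta$ is $C^1$ with constant support near $\alpha$.

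\begin{lemma}
\label{lem:regular}
All but finitely many of the rates with $0<E(R)<\infty$ are regular.
\end{lemma}

\begin{pf}
The real field with exponentiation is o-minimal~\cite{Wilkie}. Hence every
definable subset of $\mathbb{R}$ is a finite union of points and intervals, and
every definable function of one variable is $C^2$ outside a finite
set~\cite[Ch.~7]{vdD}. Matrix powers are definable, by quantifying over
diagonalisations, so $E$ and $\beta\mapsto\sigma_\beta$ are definable.
The support of $\sigma_\beta$ is spanned by the supports of some of the $W_x$, so it
takes finitely many values, each on a definable set. Thus only finitely many
values of $R$ and of $\alpha$ are excluded by the definition.

It remains to see that each $\alpha$ arises from at most one $R$. If $P$ attains
$E_0(s)$, then $s>0$ maximises the smooth function $s'\mapsto E_0(s',P)-s'R$.
Hence $R=\partial_sE_0(s,P)$.
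\end{pf}

\begin{theorem}[Converse]
\label{thm:convE}
Let $R$ be regular and $s=-E'(R)$. Then, for all large $n$ and all $M$ with
$|\log M-nR|\leq\sqrt n$,
$$\epsilon_n^*(M)\gtrsim n^{-\frac12-s\kappa(W)}M^se^{-nE_0(s)}.$$
\end{theorem}

\begin{rmk}
It is not assumed that $s<1$, so the bound also holds below the critical rate.
\end{rmk}

\begin{pf}
Write $E=E(R)$, $\tau=R-E$ and $\kappa=\kappa(W)$. For a p.m.f.\ $P$, a state $\sigma$
and $\beta\in(0,1)$, let
$$\Psi_P(\beta,\sigma)=\sum_xP(x)\log\tr[W_x^\beta\sigma^{1-\beta}]+(1-\beta)\tau+E.$$
This is convex in $\beta$ and concave in $\sigma$. If $x^n$ has type $P$,
then by~(\ref{eq:mgf}),
\begin{equation}
\E e^{-(1-\beta)(S(x^n,\sigma)-z)}
=\exp\big(n\Psi_P(\beta,\sigma)-nE+(1-\beta)(z-n\tau)\big).
\label{eq:Psi}
\end{equation}

First we show that there is a $c_1>0$ such that, for all $P$ and $\beta$,
\begin{equation}
\Psi_P(\beta,\sigma_\beta)\geq c_1(\beta-\alpha)^2.
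\label{eq:growth}
\end{equation}
Let $s'=1/\beta-1$. By~(\ref{eq:KKT}), the left-hand side is at least
$\beta[E-E_0(s')+s'R]$. For all small $|u|$ we have
$E_0(s')\leq E(R+u)+s'(R+u)$ and $E(R+u)\leq E-su+Ku^2$. So the left-hand side is at
least $\beta(s-s')u-Ku^2=(\beta-\alpha)u/\alpha-Ku^2$. Taking $u$ to be a small fixed
multiple of $\beta-\alpha$ gives~(\ref{eq:growth}).

Next we construct the operator $B$ to be used in~(\ref{eq:meta}). Choose
$\cI=[\alpha-r,\alpha+r]\subset(0,1)$ on which $\sigma_\beta$ is $C^1$ with constant
support. If $W$ is singular, each $\sigma_\beta$ commutes with $w$. In that case the
nonzero eigenvalues of $\sigma_\alpha w^{-1}$ are not all equal. For otherwise $S_1$
would be constant for a $P$ attaining $E_0(s)$, contradicting Lemma~\ref{lem:const}
and the remark after Theorem~\ref{thm:achE}. So, after decreasing $r$,
Lemma~\ref{lem:ref} applies to $\{\sigma_\beta:\beta\in\cI\}$.

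Let $\delta=c_1r^2/2$. By compactness, there is a finite set $\mathcal{F}$ of
invertible states such that every state $\sigma$ satisfies
$\sigma\leq e^{\delta/2}\sigma'$ for some $\sigma'\in\mathcal{F}$.
For $|\Delta|\leq2\sqrt n/\alpha$, put $\gamma=n\tau+\Delta$,
$\gamma_\beta=\gamma-\sqrt n|\beta-\alpha|$, and
$$B=\sqrt n\int_{\cI}B_n(\sigma_\beta,\gamma_\beta)\,d\beta
+\frac{e^\gamma}{\sqrt n}\sum_{\sigma'\in\mathcal{F}}\sigma'^{\otimes n}.$$
Then $\tr B\leq K_2e^\gamma n^{\kappa-1/2}$ for a constant $K_2$. We claim that there is
a $c_2>0$ such that, for all large $n$, uniformly in $x^n$ and $\Delta$,
\begin{equation}
\mathsf{e}(W_{x^n},B)\geq c_2\,n^{-1/2}e^{-nE+(1-\alpha)\Delta}.
\label{eq:goal}
\end{equation}
Let $P$ be the type of $x^n$. There are two cases.

{\em Case 1: $\max_\sigma\Psi_P(\beta,\sigma)\geq\delta$ for all $\beta$.}
The function $e^{\Psi_P}$ is continuous, convex in $\beta$, and quasi-concave on the
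compact convex set of states. By Sion's minimax theorem~\cite{Sion}, a single $\sigma$
satisfies $\Psi_P(\beta,\sigma)\geq\delta$ for all $\beta$. By the operator
monotonicity of $y^{1-\beta}$, some $\sigma'\in\mathcal{F}$ then satisfies
$\Psi_P(\beta,\sigma')\geq\delta/2$ for all $\beta$. Now~(\ref{eq:harm}),
Lemma~\ref{lem:BE}(c) and~(\ref{eq:Psi}) give
$$\mathsf{e}(W_{x^n},B)\geq\frac1{2\sqrt n}\E\min\{1,e^{\gamma-S(x^n,\sigma')}\}
\gtrsim\frac1ne^{n\delta/2-nE-|\Delta|},$$
which implies~(\ref{eq:goal}) for large $n$.

{\em Case 2: $\max_\sigma\Psi_P(\beta_0,\sigma)<\delta$ for some $\beta_0$.}
By~(\ref{eq:growth}), $|\beta_0-\alpha|<r$. At either endpoint $\beta$ of $\cI$ we have
$\Psi_P(\beta,\sigma_\beta)\geq2\delta$ and $\Psi_P(\beta_0,\sigma_\beta)<\delta$.
By convexity, the partial derivative $\partial_1\Psi_P(\beta,\sigma_\beta)$ is at
least $\delta/(2r)$ at the right endpoint, and at most $-\delta/(2r)$ at the left.

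For $\beta\in\cI$, let $U_\beta=S(x^n,\sigma_\beta)-\gamma_\beta$, and tilt its law by
$e^{-(1-\beta)U_\beta}$. The tilt removes any infinite values, and the tilted summands
are uniformly bounded. The tilted mean and variance are
$$\mu(\beta)=n\,\partial_1\Psi_P(\beta,\sigma_\beta)-\Delta+\sqrt n|\beta-\alpha|,
\qquad v(\beta)=n\,\partial_1^2\Psi_P(\beta,\sigma_\beta).$$
Both have Lipschitz constant $\lesssim n$ on $\cI$. For large $n$, $\mu$ changes sign
on $\cI$, so $\mu(\beta_1)=0$ for some $\beta_1\in\cI$.

Let $\ell=\sqrt{1+v(\beta_1)}\lesssim\sqrt n$, and let $\cJ\subset\cI$ be an interval
of length $c\ell/n$ containing $\beta_1$. For $c$ small enough, $\sqrt n|\cJ|\leq1$,
and on $\cJ$ we have $|\mu|\leq\ell/2$ and $\ell^2/2\leq1+v\leq2\ell^2$.
By Lemma~\ref{lem:BE}(b), the event $|U_\beta|\leq K_0$ has tilted probability
$\gtrsim1/\ell$ for $\beta\in\cJ$. Using~(\ref{eq:Psi}) and~(\ref{eq:growth}),
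\begin{align*}
\E\psi(U_\beta)&\gtrsim\ell^{-1}\,\E e^{-(1-\beta)U_\beta}\\
&\geq\ell^{-1}\exp\big(-nE+(1-\alpha)\Delta+c_1n(\beta-\alpha)^2-K\sqrt n|\beta-\alpha|\big)\\
&\gtrsim\ell^{-1}e^{-nE+(1-\alpha)\Delta}.
\end{align*}
Since $\sqrt n|\cJ|\leq1$, the definition of $\mathsf{e}$ and Lemma~\ref{lem:ref} give
$$\mathsf{e}(W_{x^n},B)\geq\sqrt n\int_{\cJ}
\mathsf{e}\big(W_{x^n},B_n(\sigma_\beta,\gamma_\beta)\big)d\beta
\geq\sqrt n\int_{\cJ}\E\psi(U_\beta)\,d\beta.$$
The factors of $\ell$ cancel, and~(\ref{eq:goal}) follows.

Finally, choose $\Delta$ so that $e^{\alpha\Delta}=\frac{c_2}{2K_2}n^{-\kappa}Me^{-nR}$.
For large $n$ this lies in the permitted range, and it makes $M^{-1}\tr B$ at most half
of the right-hand side of~(\ref{eq:goal}). By~(\ref{eq:meta}),
$$\epsilon_n^*(M)\gtrsim n^{-1/2}e^{-nE}\big(n^{-\kappa}Me^{-nR}\big)^s.$$
Since $E+sR=E_0(s)$, this is the stated bound.
\end{pf}

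\section{The weight of the boundary layer}
\label{s:layer}

Here we prove the estimate needed for achievability at a fixed error probability.
We use the notation of Section~\ref{s:tilted} with $\alpha=1$, so that $\sigma=W_P$
and $\E\rho=\sigma_n$. Let
$$\vartheta(h)=(1+e^{2h})^{-1},\qquad\chi(h)=\min\{e^{h/2},e^{-2h}\},$$
and note that $0\leq-\vartheta'\leq2\chi\leq4\vartheta$.
For $\gamma\in\mathbb{R}$ and $t>0$, let $h_t=\log(e^\gamma\sigma_n/t)$ and
$$\Gamma_t=\vartheta(h_t),\qquad\rho_t=\rho^{1/2}\Gamma_t\rho^{1/2},\qquad
\omega_t=\rho^{1/2}\chi(h_t)\rho^{1/2}.$$
Thus $\rho_t\leq\rho$ is the part of $\rho$ that survives a soft cut-off at
$e^\gamma\sigma_n=t$, and $\omega_t$ is the part close to the cut-off.

Let $k(y)=y/(1+y)$ and $q(y)=k(y)-k(y)^2=y/(1+y)^2$, and define
\begin{equation}
D_t=k(\rho/t)-k(\rho_t/t)^2=\big[k(\rho/t)-k(\rho_t/t)\big]+q(\rho_t/t).
\label{eq:D}
\end{equation}
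Informally, $D_t$ selects the directions in which $\rho$ is above the level $t$ but
$\rho_t$ is not far above it. Since $k$ is operator monotone, the bracket
in~(\ref{eq:D}) is positive semidefinite, and
\begin{equation}
q(\rho_t/t)\leq D_t\leq k(\rho/t),\qquad D_t\leq2(I+\rho_t/t)^{-1}.
\label{eq:Dbounds}
\end{equation}

\begin{theorem}[Boundary layer]
\label{thm:layer}
Suppose $S_1$ is not constant, and let $m_j(y)=\min\{y,1,e^j/y\}$. For all $n$ and
$\gamma$ there is a decomposition $D_t=\sum_{j\geq0}D_{t,j}$, measurable in $t$, such that
$$0\leq D_{t,j}\leq2m_j(\rho/t)\qquad\mbox{and}\qquad
\E\int_0^\infty\tr[D_{t,j}\,\omega_t]\,\frac{dt}t\lesssim\frac{e^{-j/4}}{\sqrt n}.$$
\end{theorem}

As in the count of low-entropy strings in~\cite{TGK}, the pieces are shells of unit
logarithmic width, with geometrically decreasing contributions. If every $W_x$
commutes with $\sigma$, the factor $n^{-1/2}$ comes from Lemma~\ref{lem:BE}.
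Otherwise it comes from the next lemma.

\subsection{An interpolation inequality}

\begin{lemma}
\label{lem:edge}
Suppose some $W_x$ with $P(x)>0$ does not commute with $\sigma$. Then there is a random
operator $\hat\rho\geq\rho$ with $\E\tr\hat\rho\lesssim1$ such that, for all
$\gamma$, $t$ and all vectors $v$,
$$\langle v,\omega_tv\rangle\lesssim n^{-1/2}
\langle v,\rho_tv\rangle^{1/4}\langle v,\hat\rho v\rangle^{3/4}.$$
\end{lemma}

\begin{pf}
Let $W_x'=\sigma^{i\theta}W_x\sigma^{-i\theta}$. By the Fuchs--van de Graaf
inequality~\cite{FvdG},
$$\|W_x^{1/2}\sigma^{i\theta}W_x^{1/2}\|_1=\|W_x^{1/2}W_x'^{1/2}\|_1
\leq\big(1-\tfrac14\|W_x-W_x'\|_1^2\big)^{1/2}.$$
For at least one $x$ we have $\|W_x-W_x'\|_1\gtrsim|\theta|$ near $\theta=0$. So there
is a $\theta_0>0$ such that $Q_\theta=\rho^{1/2}\sigma_n^{i\theta}\rho^{1/2}$ satisfies
$\E\|Q_\theta\|_1\leq e^{-cn\theta^2}$ for $|\theta|\leq\theta_0$. Define
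$$\hat\rho=\rho+n\int_{-\theta_0}^{\theta_0}|\theta|\,|Q_\theta|\,d\theta.$$
Then $\E\tr\hat\rho\leq1+1/c$.

Take $b$ as in~(\ref{eq:kernel}), so that $\chi\lesssim b$. For $\ell\geq1$, let
$b_\ell(h)=\ell^{-1}\int_\ell^{2\ell}b(h+u)\,du$. This is $\lesssim\ell^{-1}$ for
$h\leq0$ and $\lesssim\ell^{-2}$ for $h>0$. Hence
$b_\ell\lesssim\vartheta/\ell+\ell^{-2}$. Also,
$b(h)-b_\ell(h)=\int_{-\theta_0}^{\theta_0}z(\theta)e^{i\theta h}d\theta$ with
$|z(\theta)|\leq2\ell|\theta|$. So~(\ref{eq:polar}) gives
$\rho^{1/2}(b-b_\ell)(h_t)\rho^{1/2}\leq2\ell\hat\rho/n$. Adding the two parts,
\begin{equation}
\omega_t\lesssim\frac{\rho_t}\ell+\Big(\frac1{\ell^2}+\frac\ell n\Big)\hat\rho,
\qquad\mbox{uniformly in }\ell\geq1.
\label{eq:sobolev}
\end{equation}

The claim is trivial if $\langle v,\hat\rho v\rangle=0$. Otherwise normalise so that
$\langle v,\hat\rho v\rangle=1$, and let $y=\langle v,\rho_tv\rangle\leq1$.
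If $y\leq n^{-2/3}$, then $\langle v,\omega_tv\rangle\leq2y\leq2n^{-1/2}y^{1/4}$.
If $y>n^{-2/3}$, take $\ell=n^{1/2}y^{1/4}\geq n^{1/3}$ in~(\ref{eq:sobolev}).
Each of $y/\ell$, $\ell^{-2}$ and $\ell/n$ is then at most $n^{-1/2}y^{1/4}$.
\end{pf}

\subsection{Decomposition into shells}

\begin{pf}[Proof of Theorem~\ref{thm:layer}]
For an operator $T\geq0$, let $\pi_0(T)=\{T\leq t\}$, and let
$\pi_j(T)=\{te^{j-1}<T\leq te^j\}$ for $j\geq1$.

Suppose first that every $W_x$ commutes with $\sigma$. Put $D_{t,j}=D_t\pi_j(\rho)$.
Then $0\leq D_{t,j}\leq m_j(\rho/t)$ by~(\ref{eq:Dbounds}). Consider a common
eigenvector of $\rho$ and $\sigma_n$, with eigenvalues $a>0$ and $a'$, and let $y=a/t$.
On this vector, $h_t$ equals $h=\log y+\gamma-\log(a/a')$ and $\omega_t$ equals
$a\chi(h)$. Also, $D_t$ is at most $\min\{y,1,2/(y\vartheta(h))\}$.
Since $\chi\vartheta^{-1/4}\lesssim e^{-|h|/2}$, the eigenvalue of $D_t\omega_t$ is
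$\lesssim a\min\{y,y^{-1/4}\}e^{-|h|/2}$. Therefore,
$$\E\int_0^\infty\tr[D_{t,j}\omega_t]\frac{dt}t
\lesssim\int\min\{y,y^{-1/4}\}\;\E e^{-|S_n-\gamma-\log y|/2}\;\frac{dy}y,$$
where $y$ ranges over $(0,1]$ if $j=0$, and over $(e^{j-1},e^j]$ otherwise.
Lemma~\ref{lem:BE}(a) gives the result.

In the remaining case, take $\hat\rho$ from Lemma~\ref{lem:edge}, and put
$$T=D_t^{1/2}\hat\rho D_t^{1/2},\qquad D_{t,j}=D_t^{1/2}\pi_j(T)D_t^{1/2}.$$
Clearly $0\leq D_{t,j}\leq k(\rho/t)$. Also,
$$\|\rho^{1/2}D_{t,j}\rho^{1/2}\|_\infty
=\|\pi_j(T)D_t^{1/2}\rho D_t^{1/2}\pi_j(T)\|_\infty\leq te^j.$$
With $\pi=\{\rho\leq te^j\}$ and $\bar\pi=I-\pi$, these two bounds give
$$D_{t,j}\leq2\pi D_{t,j}\pi+2\bar\pi D_{t,j}\bar\pi
\leq2k(\rho/t)\pi+2te^j\rho^{-1}\bar\pi\leq2m_j(\rho/t).$$

It remains to bound the integral. Let $\mu_i$ and $\lambda_i$ be the eigenvalues of $T$
and of $\hat\rho$, in decreasing order. The $\lambda_i$ do not depend on $t$.
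The operator $T$ has the same spectrum as
$\hat\rho^{1/2}D_t\hat\rho^{1/2}\leq\hat\rho\,k(\hat\rho/t)$, so
$\mu_i\leq\min\{\lambda_i,\lambda_i^2/t\}$. Let $e_i$ be corresponding orthonormal
eigenvectors of $T$, and $v_i=D_t^{1/2}e_i$. Then
$\langle v_i,\hat\rho v_i\rangle=\mu_i$. By~(\ref{eq:Dbounds}),
$\|D_t^{1/2}\rho_tD_t^{1/2}\|_\infty=\|\rho_t^{1/2}D_t\rho_t^{1/2}\|_\infty\leq2t$, so
$\langle v_i,\rho_tv_i\rangle\leq\min\{2t,\mu_i\}$. Lemma~\ref{lem:edge} now gives
$$\langle v_i,\omega_tv_i\rangle\lesssim n^{-1/2}\min\{t,\mu_i\}^{1/4}\mu_i^{3/4}.$$
Summing over the $i$ for which $\mu_i$ lies in the $j$th shell,
\begin{align*}
\tr[D_{t,0}\omega_t]&\lesssim n^{-1/2}\sum_i\min\{t,\lambda_i^2/t\},\\
\tr[D_{t,j}\omega_t]&\lesssim n^{-1/2}\,t\,e^{3j/4}\,\big|\{i:\lambda_i>te^{j-1}\}\big|,
\qquad j\geq1.
\end{align*}
The integrals of the right-hand sides against $dt/t$ are $2n^{-1/2}\tr\hat\rho$ and
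$e^{1-j/4}n^{-1/2}\tr\hat\rho$, respectively. Taking expectations completes the proof.
\end{pf}

\section{Coding with fixed error probability}

\subsection{Achievability}

\begin{theorem}[Third-order achievability]
\label{thm:achF}
Let $\epsilon\in(0,1)$, suppose $V_\epsilon>0$, and let $P\in\Pi$ attain $V_\epsilon$.
Then, as $n\to\infty$,
$$\log M_n^*(\epsilon)\geq nC+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)+\kappa(P)\log n-O(1).$$
\end{theorem}

\begin{pf}
We keep the notation of Section~\ref{s:layer}. Here $\sigma=\sigma^*$, and $S_1$ has
mean $C$ and variance $V_\epsilon$. We apply Theorem~\ref{thm:oneshot}(b) with the
operators $\Gamma_t$ of that section, and show that, uniformly in $\gamma$,
\begin{align}
c_0\,\E\int_0^\infty\tr[F_t^2]\,dt&\geq\PP(S_n>\gamma)-Kn^{-1/2},\label{eq:I}\\
\int_0^\infty\tr[(\E F_t)^2]\,dt&\lesssim e^{-\gamma}n^{-\frac12-\kappa(P)}.\label{eq:II}
\end{align}
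These give $\epsilon_n^*(M)\leq\PP(S_n\leq\gamma)+Kn^{-1/2}$ for
$M=\lfloor n^{\kappa(P)}e^\gamma\rfloor$. Take
$\gamma=nC+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)-K'$ with $K'$ a large constant.
By~(\ref{eq:BE}), the error probability is then at most $\epsilon$ for large $n$, and
the theorem follows.

{\em Proof of~(\ref{eq:I}).}
Let $p(y)=c_0y\int_0^yf(z)^2z^{-2}dz$. This function is $C^1$, vanishes on $[0,1]$,
and satisfies
$$0\leq p(y)\leq y,\qquad yp'(y)-p(y)=c_0f(y)^2,\qquad p'(y)\geq1-c_0/y.$$
Since $k\leq2q$ on $[0,1]$ and $q(y)\geq1/(4y)$ for $y\geq1$, we have
$p'\geq k-18q$ everywhere. By~(\ref{eq:D}),
\begin{equation}
p'(\rho_t/t)\geq k(\rho/t)-18D_t.
\label{eq:pprime}
\end{equation}

The function $J(t)=t\tr[p(\rho_t/t)]$ vanishes for $t\geq1$, and
$J(t)\leq\tr\rho_t\to0$ as $t\to0$. Write $\dot\rho_t=d\rho_t/dt$. Since $\rho_t$ and
$\Gamma_t^{1/2}\rho\,\Gamma_t^{1/2}$ have the same spectrum,
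$$J'(t)=-c_0\tr[F_t^2]+\tr[p'(\rho_t/t)\dot\rho_t].$$
We integrate this identity, and use~(\ref{eq:pprime}) and
$0\leq t\dot\rho_t\leq2\omega_t$, to get
$$c_0\int_0^\infty\tr[F_t^2]\,dt\geq\int_0^\infty\tr[k(\rho/t)\dot\rho_t]\,dt
-36\int_0^\infty\tr[D_t\omega_t]\,\frac{dt}t.$$
By Theorem~\ref{thm:layer}, the last integral has expectation $\lesssim n^{-1/2}$.
Expanding in the eigenbases of $\rho$ and $\sigma_n$, the first integral on the right
has expectation
$$\E\int_{-\infty}^\infty k\big(e^{S_n-\gamma+h}\big)\,(-\vartheta'(h))\,dh.$$
Here $-\vartheta'$ is a probability density under which $e^{-h}$ is integrable, and
$k(y)\geq\max\{0,1-1/y\}$. So this expectation is at least
$\PP(S_n>\gamma)-K\E e^{-|S_n-\gamma|}$, and Lemma~\ref{lem:BE}(a) gives~(\ref{eq:I}).

{\em Proof of~(\ref{eq:II}).}
Let $L=t^{-1/2}\Gamma_t^{1/2}\rho^{1/2}$, so that $L^*L=\rho_t/t$. Since
$f(y)\leq yq(y)$, (\ref{eq:Dbounds}) gives
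$F_t=f(LL^*)\leq Lq(L^*L)L^*\leq LD_tL^*$. Define
$$Y_{t,j}=\sigma_n^{-1/2}\E\big[\rho^{1/2}D_{t,j}\rho^{1/2}\big]\sigma_n^{-1/2},\qquad
Y_t=\sum_{j\geq0}Y_{t,j},\qquad\Omega_t=e^{h_t}\Gamma_t=(2\cosh h_t)^{-1}.$$
Then $0\leq Y_t\leq I$, $0\leq\Omega_t\leq I$, and
\begin{equation}
\E F_t\leq e^{-\gamma}\,\Omega_t^{1/2}Y_t\,\Omega_t^{1/2}.
\label{eq:EF}
\end{equation}
Since $\sigma_n^{-1}\Omega_t^{3/2}=(e^\gamma/t)e^{-h_t}\Omega_t^{3/2}
\leq(e^\gamma/t)\chi(h_t)$, Theorem~\ref{thm:layer} gives
\begin{equation}
\int_0^\infty\tr[Y_{t,j}\Omega_t^{3/2}]\,dt\lesssim e^\gamma e^{-j/4}n^{-1/2}.
\label{eq:L1}
\end{equation}
If $P$ is singular, (\ref{eq:II}) follows at once from~(\ref{eq:EF})
and~(\ref{eq:L1}), because
$\tr[Y_t\Omega_tY_t\Omega_t]\leq\tr[Y_t\Omega_t^2]\leq\tr[Y_t\Omega_t^{3/2}]$.

Now let $P$ be nonsingular, and take $\Xi$ from Lemma~\ref{lem:spread} with $\alpha=1$.
The suprema of $m_j$ over the intervals $(e^i,e^{i+1}]$, $i\in\mathbb{Z}$, have sum
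$\lesssim j+1$. So $D_{t,j}\leq2m_j(\rho/t)$ implies
\begin{equation}
Y_{t,j}\lesssim(j+1)\,\Xi.
\label{eq:YXi}
\end{equation}
Let $U_t=\Omega_t^{1/4}\Xi\,\Omega_t^{1/4}$ and $\hat\Xi=\sigma_n^{1/8}\Xi\sigma_n^{1/8}$.
With $\zeta(h)=e^{-h/4}(2\cosh h)^{-1/2}\leq e^{-|h|/4}$, we have
$U_t=(e^\gamma/t)^{1/4}\zeta(h_t)^{1/2}\,\hat\Xi\,\zeta(h_t)^{1/2}$.
The Lieb--Thirring inequality
$\tr[(\zeta^{1/2}\hat\Xi\zeta^{1/2})^4]\leq\tr[\zeta^4\hat\Xi^4]$ then gives
\begin{equation}
\int_0^\infty\tr[U_t^4]\,dt\leq e^\gamma\int_0^\infty\tr[\zeta(h_t)^4\hat\Xi^4]\frac{dt}t
\leq2e^\gamma\|\hat\Xi\|_4^4\lesssim e^\gamma n^{-2}.
\label{eq:L4}
\end{equation}

For any $\eta>0$ we have $U_t\leq\eta I+\eta^{-2}U_t^3$. Using~(\ref{eq:YXi}) twice,
\begin{align*}
\tr[Y_{t,j}\Omega_tY_{t,j}\Omega_t]
&\lesssim(j+1)\tr\big[\Omega_t^{3/4}Y_{t,j}\Omega_t^{3/4}\,U_t\big]\\
&\lesssim(j+1)\eta\tr[Y_{t,j}\Omega_t^{3/2}]
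+(j+1)^2\eta^{-2}\tr\big[\Omega_t^{1/2}U_t\Omega_t^{1/2}U_t^3\big].
\end{align*}
By H\"older's inequality, the last trace is at most $\tr[U_t^4]$. Taking
$\eta=e^{j/12}n^{-1/2}$ and using~(\ref{eq:L1}) and~(\ref{eq:L4}),
$$\int_0^\infty\big\|\Omega_t^{1/2}Y_{t,j}\Omega_t^{1/2}\big\|_2^2\,dt
\lesssim(j+1)^2e^{-j/6}\,\frac{e^\gamma}n.$$
The square roots of these bounds are summable in $j$. So Minkowski's inequality
and~(\ref{eq:EF}) give~(\ref{eq:II}).
\end{pf}

\subsection{Converse}

\begin{theorem}[Third-order converse]
\label{thm:convF}
Let $\epsilon\in(0,1)$ and suppose $V_\epsilon>0$. Then, as $n\to\infty$,
$$\log M_n^*(\epsilon)\leq nC+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)+\kappa(W)\log n+O(1).$$
\end{theorem}

\begin{pf}
Let $\mathcal{L}$ be the real span of the operators $W_x-\sigma^*$, and let
$\mathcal{K}=\{\sigma^*+\xi:\xi\in\mathcal{L},\,\|\xi\|_2\leq r\}$. If $W$ is singular,
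the elements of $\mathcal{K}$ commute with $w$, and $\sigma^*$ is not a multiple of $w$
because $V_\epsilon>0$. So for small $r\in(0,1)$, Lemma~\ref{lem:ref} applies to
$\mathcal{K}$, and $\sigma\geq\sigma^*/2$ for all $\sigma\in\mathcal{K}$.

Let $\nu$ range over the points with $\|\nu\|_2\leq r\sqrt n$ of the lattice generated by
an orthonormal basis of $\mathcal{L}$, and let $\sigma_\nu=\sigma^*+\nu/\sqrt n$.
With $M=M_n^*(\epsilon)$ and $\gamma=\log M-\kappa(W)\log n$, put
$$B=\sum_\nu B_n(\sigma_\nu,\gamma-\|\nu\|_2).$$
Then $\tr B\lesssim M/\sqrt n$. By~(\ref{eq:meta}), there is an $x^n$ such that, for
every $\nu$,
\begin{equation}
\E\psi\big(S(x^n,\sigma_\nu)-\gamma+\|\nu\|_2\big)\leq\epsilon+Kn^{-1/2}.
\label{eq:psieps}
\end{equation}

Let $\mu$ and $v\lesssim n$ be the mean and variance of $S=S(x^n,\sigma_\nu)$, and let
$z=\gamma-\|\nu\|_2$. We first deduce that, for large $n$,
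\begin{equation}
z\leq\mu+\sqrt v\,\Phi^{-1}(\epsilon)+K.
\label{eq:quantile}
\end{equation}
We have $\E\psi(S-z)\geq\PP(S\leq z)-\E e^{-|S-z|/2}$. So for $v>0$, (\ref{eq:BE}),
(\ref{eq:psieps}) and Lemma~\ref{lem:BE}(a) give
$\Phi((z-\mu)/\sqrt v)\leq\epsilon+K/\sqrt v$. This implies~(\ref{eq:quantile}) when $v$
exceeds a suitable constant $v_0$. When $v\leq v_0$, Chebyshev's inequality shows that
$\E\psi(S-z)\to1$ uniformly as $z-\mu\to\infty$. So~(\ref{eq:psieps}) forces
$z\leq\mu+K$, and~(\ref{eq:quantile}) holds again.

It remains to choose $\nu$. Let $P$ be the type of $x^n$, let $\xi=W_P-\sigma^*$, and let
$a=C-\sum_xP(x)D(W_x\|\sigma^*)\geq0$. The set $\Pi$ is cut out of the simplex by the
linear equations $\xi=0$ and $a=0$. By Hoffman's bound~\cite{Hoffman}, the distance to
a nonempty polyhedron is at most a constant times the violation of its constraints.
So the distance $\delta$ from $P$ to $\Pi$ satisfies
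$\|\xi\|_2\lesssim\delta\lesssim a+\|\xi\|_2$. Put $u=\sqrt n\,\delta$ and $\theta=r/4$,
and let $\nu$ be a lattice point nearest to $\theta\sqrt n\,\xi$. For large $n$ it lies
in the permitted range, and $\|\nu\|_2\lesssim1+u$.

For this $\nu$,
$$\mu/n=C-a-D(W_P\|\sigma^*)+D(W_P\|\sigma_\nu).$$
By convexity, $D(W_P\|\sigma^*+\theta\xi)\leq(1-\theta)D(W_P\|\sigma^*)$.
To account for the rounding, let $\log'_\sigma$ denote the derivative of the matrix
logarithm at $\sigma\in\mathcal{K}$. For $X\in\mathcal{L}$ we have
$\tr[\sigma\log'_\sigma(X)]=\tr X=0$. So the derivative of $D(W_P\|\cdot)$ at $\sigma$
in the direction $X$ is $-\tr[(W_P-\sigma)\log'_\sigma(X)]$, which is
$\lesssim\|W_P-\sigma\|_2\|X\|_2$ in absolute value. Replacing $\sigma^*+\theta\xi$ by
$\sigma_\nu$ therefore costs at most $K(1+u)/n$. Pinsker's inequality gives
$a+\theta D(W_P\|\sigma^*)\gtrsim\delta^2$, and so
$$\mu\leq nC-cu^2+K(1+u).$$

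Finally, $\sum_xP(x)V(W_x\|\sigma)$ is Lipschitz in $P$ and $\sigma\in\mathcal{K}$. Hence
$v$ is within $K\sqrt n(1+u)$ of the interval $[nV_{\min},nV_{\max}]$. Since
$V_\epsilon>0$, this gives
$\sqrt v\,\Phi^{-1}(\epsilon)\leq\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)+K(1+u)$.
Substituting into~(\ref{eq:quantile}),
$$\gamma\leq nC+\sqrt{nV_\epsilon}\,\Phi^{-1}(\epsilon)-cu^2+K(1+u).$$
The sum of the last two terms is bounded above uniformly in $u$, which completes the proof.
\end{pf}

\section{Concluding remarks}

Under condition~(\ref{eq:match}), one number, $\kappa\in\{0,1/2\}$, determines both the
prefactor of the error probability and the third-order coding rate of a
classical-quantum channel. Pure-state channels behave in both respects like the
classical erasure channel, and channels with full-rank outputs behave like the binary
symmetric channel. In particular, adding any small amount of depolarizing noise to a
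pure-state channel of positive dispersion changes its third-order term from $O(1)$ to
$\frac12\log n+O(1)$.

Three questions are not settled here:
\begin{enumerate}
\item If $W$ is nonsingular but every optimal input is singular, our upper and lower
bounds on $\log M_n^*$ differ by $\frac12\log n$.
\item Theorem~\ref{thm:convE} does not cover the finitely many rates that are not
regular, and Theorem~\ref{thm:achE} gives no matching bound at or below the critical rate.
\item We have not determined the constants in~(\ref{eq:main1}) and~(\ref{eq:main2}).
\end{enumerate}
It would also be interesting to know whether Lemma~\ref{lem:bonf} gives equally precise
results for compression with quantum side information and for entanglement-assisted
communication.

\begin{thebibliography}{99}
\small

\bibitem{AW14} Y.~Altu\u{g} and A.B.~Wagner. Refinement of the random coding bound.
{\em IEEE Trans. Inform. Theory}, 60, 2014. arXiv:1312.6875.

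\bibitem{AW19} Y.~Altu\u{g} and A.B.~Wagner. On exact asymptotics of the error
probability in channel coding: Symmetric channels. arXiv:1908.11419, 2019.

\bibitem{Aug} U.~Augustin. Error estimates for low rate codes.
{\em Z. Wahrsch. Verw. Gebiete}, 14, 1969.

\bibitem{Bhatia} R.~Bhatia. {\em Matrix Analysis}. Springer, 1997.

\bibitem{BH} M.V.~Burnashev and A.S.~Holevo. On the reliability function for a quantum
communication channel. {\em Probl. Inf. Transm.}, 34, 1998.

\bibitem{Cheng23} H.-C.~Cheng. Simple and tighter derivation of achievability for
classical communication over quantum channels. {\em PRX Quantum}, 4, 2023. arXiv:2208.02132.

\bibitem{CHT} H.-C.~Cheng, M.-H.~Hsieh, and M.~Tomamichel. Quantum sphere-packing bounds
with polynomial prefactors. {\em IEEE Trans. Inform. Theory}, 65, 2019. arXiv:1704.05703.

\bibitem{CL25} H.-C.~Cheng and P.-C.~Liu. Error exponents for quantum packing problems
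via an operator layer cake theorem. arXiv:2507.06232, 2025.

\bibitem{CL26} H.-C.~Cheng and P.-C.~Liu. Multiple quantum hypothesis testing: One-shot
pairwise bounds and sharp asymptotics. arXiv:2606.06246, 2026.

\bibitem{Dalai} M.~Dalai. Lower bounds on the probability of error for classical and
classical-quantum channels. {\em IEEE Trans. Inform. Theory}, 59, 2013. arXiv:1201.5411.

\bibitem{vdD} L.~van den Dries. {\em Tame Topology and O-minimal Structures}.
Cambridge University Press, 1998.

\bibitem{Elias} P.~Elias. Coding for two noisy channels. In {\em Third London Symposium
on Information Theory}, 1955.

\bibitem{FvdG} C.A.~Fuchs and J.~van de Graaf. Cryptographic distinguishability measures
for quantum-mechanical states. {\em IEEE Trans. Inform. Theory}, 45, 1999.

\bibitem{Hoffman} A.J.~Hoffman. On approximate solutions of systems of linear
inequalities. {\em J. Res. Nat. Bur. Standards}, 49, 1952.

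\bibitem{Li14} K.~Li. Second-order asymptotics for quantum hypothesis testing.
{\em Ann. Statist.}, 42, 2014.

\bibitem{LY} K.~Li and D.~Yang. Reliability function of classical-quantum channels.
{\em Phys. Rev. Lett.}, 134, 2025.

\bibitem{Nak19} B.~Nakibo\u{g}lu. The sphere packing bound via Augustin's method.
{\em IEEE Trans. Inform. Theory}, 65, 2019.

\bibitem{Nak20} B.~Nakibo\u{g}lu. A simple derivation of the refined sphere packing bound
under certain symmetry hypotheses. arXiv:1904.12780, 2019.

\bibitem{NS} M.~Nussbaum and A.~Szko{\l}a. The Chernoff lower bound for symmetric quantum
hypothesis testing. {\em Ann. Statist.}, 37, 2009.

\bibitem{Petrov} V.V.~Petrov. {\em Limit Theorems of Probability Theory}.
Oxford University Press, 1995.

\bibitem{Pol} Y.~Polyanskiy. {\em Channel Coding: Non-Asymptotic Fundamental Limits}.
PhD thesis, Princeton University, 2010.

\bibitem{PPV} Y.~Polyanskiy, H.V.~Poor, and S.~Verd\'u. Channel coding rate in the finite
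blocklength regime. {\em IEEE Trans. Inform. Theory}, 56, 2010.

\bibitem{Renes} J.M.~Renes. Tight lower bound on the error exponent of classical-quantum
channels. arXiv:2407.11118, 2024.

\bibitem{Sion} M.~Sion. On general minimax theorems. {\em Pacific J. Math.}, 8, 1958.

\bibitem{SWTF} Z.~Song, X.~Wang, M.~Tomamichel, and K.~Fang. Approximate majorization and
high-order capacity of quantum depolarizing channels. arXiv:2609.37240, 2026.

\bibitem{TGK} A.~Theocharous, L.~Gavalakis, and I.~Kontoyiannis. Pragmatic lossless
compression: Fundamental limits and universality. arXiv preprint, 2025.

\bibitem{TT13} M.~Tomamichel and V.Y.F.~Tan. A tight upper bound for the third-order
asymptotics for most discrete memoryless channels. {\em IEEE Trans. Inform. Theory},
59, 2013. arXiv:1212.3689.

\bibitem{TT15} M.~Tomamichel and V.Y.F.~Tan. Second-order asymptotics for the classical
capacity of image-additive quantum channels. {\em Comm. Math. Phys.}, 338, 2015.

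\bibitem{Wilkie} A.J.~Wilkie. Model completeness results for expansions of the ordered
field of real numbers by restricted Pfaffian functions and the exponential function.
{\em J. Amer. Math. Soc.}, 9, 1996.

\bibitem{YKL} H.P.~Yuen, R.S.~Kennedy, and M.~Lax. Optimum testing of multiple hypotheses
in quantum detection theory. {\em IEEE Trans. Inform. Theory}, 21, 1975.

\end{thebibliography}

\end{document}
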